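\documentclass[11pt,tbtags]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\def\P{{\mathbb P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ep}{\epsilon}
\newcommand{\dbar}{\bar\partial}

\title[Shiryaev's boundary and the American put]
{Shiryaev's boundary and the American put are differentially transcendental}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shiryaev asked for the boundary over which the first passage time of a Brownian
motion is exponentially distributed. We prove that this boundary satisfies no
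algebraic differential equation. Hence it has no finite expression in elementary
functions, the normal distribution function, primitives and inverse functions.
The same is true of the solution of the inverse first-passage problem for all
gamma, Weibull and beta distributions, and for every distribution with a
non-zero analytic density at the origin. It is also true of the exercise
boundary of the American put. We deduce that the value functions of the
corresponding optimal stopping problems have no such expression either.
\end{abstract}

\maketitle

\section{Introduction}

In 1976 Shiryaev asked for a boundary over which the first passage time of a
Brownian motion is exponentially distributed, see \cite{ZS}. The same question
for a general distribution is the inverse first-passage problem. Existence of a
solution goes back to Anulova \cite{A}, and uniqueness for continuous
distributions to Chen, Cheng, Chadam and Saunders \cite{CCCS1,CCCS2}. Ekstr\"om
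and Janson \cite{EJ} identified the solution with the boundary of an optimal
stopping problem, proved uniqueness in general, and characterised the boundary
by an integral equation. Smoothness was studied by Chen, Chadam and Saunders
\cite{CCS}. None of this work has produced a formula in Shiryaev's own example.
The method of images \cite{L} gives many explicit boundaries, but it does not
allow one to prescribe the distribution.

Optimal stopping theory has an older question of the same kind. In 1965 McKean
\cite{M} reduced the pricing of American options to a free-boundary problem,
and no formula has since been found for the put with finite horizon. Its
exercise boundary solves the integral equation of Kim \cite{K}, Jacka \cite{J}
and Carr, Jarrow and Myneni \cite{CJM}, and Peskir \cite{P2} showed that this
equation has only one solution. The behaviour near expiry was determined in
\cite{BBRS,EKK}, and Chen and Chadam \cite{CC} obtained a higher-order
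expansion and an approximating ordinary differential equation. It is commonly
said of both problems that there is no closed-form solution. We know of no
proof of this in either case, even if only elementary functions are admitted.

We prove that neither boundary satisfies an algebraic differential equation, of
any order. This is the property that H\"older \cite{H} established for the
gamma function. It excludes all finite formulas, explicit or implicit, that are
built from elementary functions, the normal distribution function, other
solutions of algebraic differential equations, and indefinite integrals. The
result extends to the value functions, so in this sense there is no
Black--Scholes formula for the American put. It does not exclude infinite
series, or definite integrals depending on a parameter.

The proof starts from the integral equations. We solve them near $t=0$ in a
space of holomorphic functions, and use the uniqueness theorems of \cite{EJ}
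and \cite{P2} to identify the solutions with the boundaries. This gives a
complete asymptotic series in a variable of order $\log(1/t)$. By moving the
path of integration into the upper and lower half-planes, we then construct two
approximate solutions with the same series. Their difference is exponentially
small, and its expansion contains arbitrarily high powers of $\log\log(1/t)$.
If the boundary satisfied an algebraic differential equation, this expansion
would solve the linearised equation. But a linear equation allows only finitely
many such powers.

The principle that an exponentially small difference of this kind solves the
linearised equation is familiar from \'Ecalle's theory of resurgence \cite{E}.
Our Lemma~\ref{quasi} follows the ideas of the Ramis--Sibuya theorem and of the
relative Watson lemma of Malgrange and Ramis, see \cite{LR,MR}. We prove what
we need directly, and no knowledge of these theories is assumed.

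\section{Assumptions and main results}

\begin{definition}
A real-analytic function on a connected open subset of $\R^n$ is
{\em differentially algebraic} if the function and its partial derivatives of
all orders generate a field of finite transcendence degree over $\R$.
\end{definition}

For a function $y$ of one variable, this holds if and only if
$P(t,y,y',\dots,y^{(d)})=0$ for some non-zero polynomial $P$, and $P$ can then
be chosen independent of $t$. The class contains the algebraic, exponential,
logarithmic and trigonometric functions and the normal distribution function
$\Phi$. It also contains the Bessel, parabolic cylinder and hypergeometric
functions with fixed parameters. It is closed under arithmetic operations,
differentiation, composition, passage to inverse and implicit functions, and
taking primitives of functions of one variable. See \cite{O,R}.

\begin{definition}\label{power}
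A continuous non-increasing function $g:[0,\infty)\to[0,1]$ with $g(0)=1$ is a
survival distribution function of {\em power type} if there are
$\lambda,\kappa,\delta>0$ such that
\[
-g'(t)=\lambda t^{\kappa-1}h(t),\qquad 0<t<\delta,
\]
where $h$ is holomorphic and $h(t)=1+O(|t|^\delta)$ in the sector
$\{0<|t|<\delta,\ |\arg t|<\delta\}$.
\end{definition}

Every survival distribution function that is analytic and non-constant near
the origin is of power type. So are those of the gamma, Weibull, beta and
log-logistic distributions, for all values of the parameters.

Let $W$ be a standard Brownian motion. By \cite[Theorems 2.3 and 2.5]{EJ},
there is a lower semi-continuous boundary $b$, unique up to trivial
modifications, such that $\tau:=\inf\{t>0:W_t\ge b(t)\}$ satisfies
$\P(\tau>t)=g(t)$ for all $t$. Shiryaev's boundary is the one with
$g(t)=e^{-\lambda t}$.

\begin{theorem}\label{main}
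{\bf (The inverse first-passage problem.)}
Let $g$ be of power type. There is $t_0>0$ such that $b$ is real-analytic on
$(0,t_0)$ and is not differentially algebraic on any subinterval of $(0,t_0)$.
In particular, Shiryaev's boundary satisfies no algebraic differential
equation.
\end{theorem}

\begin{remark}
Some assumption on $g$ is needed, since the inverse Gaussian distributions
correspond to straight lines.
\end{remark}

Next, let $r,\sigma,K>0$, let $S_t=S\exp(\sigma W_t+(r-\sigma^2/2)t)$, and let
\[
V(t,S):=\sup_{\gamma\le t}\E\bigl[e^{-r\gamma}(K-S_\gamma)^+\bigr]
\]
be the price of the American put with time $t$ to expiry. The supremum is over
stopping times. The exercise boundary $B(t)$ is the largest $S$ with
$V(t,S)=K-S$.

\begin{theorem}\label{put}
{\bf (The American put.)}
For all $r,\sigma,K>0$ there is $t_0>0$ such that $B$ is real-analytic on
$(0,t_0)$ and is not differentially algebraic on any subinterval of $(0,t_0)$.
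\end{theorem}

The counterpart of $V$ in the inverse first-passage problem is
$v(t,x):=\P(W_t\le x,\tau>t)$. By \cite[Theorem 2.6]{EJ}, it is the value
function of the optimal stopping problem associated with $g$.

\begin{theorem}\label{value}
{\bf (The value functions.)}
In the setting of Theorems~\ref{main} and \ref{put}, let $0<\ep\le t_0$. Then
$v$ is not differentially algebraic on $\{0<t<\ep,\ x<b(t)\}$, and $V$ is not
differentially algebraic on $\{0<t<\ep,\ S>B(t)\}$.
\end{theorem}

We treat the two problems together, and call them Case I and Case II. In
Case II we put $\lambda:=r/\sigma$ and define $b$ by
\begin{equation}\label{Bb}
B(t)=K\exp\bigl(-\sigma b(t)-(r+\sigma^2/2)t\bigr).
\end{equation}
Introduce the constants
\[
(\kappa,\nu,\beta,\mu):=
\begin{cases}
(\kappa,\ \kappa,\ \tfrac12,\ 2\lambda\sqrt\pi) & \text{in Case I},\\
(\tfrac12,\ 1,\ 0,\ 2\lambda\sqrt{2\pi}) & \text{in Case II}.
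\end{cases}
\]
For small $t$, let $w$ be the large solution of
\begin{equation}\label{w}
w^\beta e^{-w}=\mu t^\kappa .
\end{equation}
Theorems~\ref{main} and \ref{put} follow from the next two results.

\begin{theorem}\label{expansion}
{\bf (Expansion at the origin.)}
In both cases $b$ is real-analytic on some interval $(0,t_0)$. There is a
formal series $\hat\eta=\sum_{j\ge1}e_jw^{-j}$ such that
\[
\frac{b(t)^2}{2t}-w\sim\hat\eta\qquad\text{as }w\to\infty,
\]
and this expansion may be differentiated in $w$ any number of times.
\end{theorem}

\begin{theorem}\label{series}
{\bf (Transcendence of the series.)}
There is no non-zero polynomial $P$, with coefficients that are functions of
$w$ meromorphic at infinity, such that
$P(\hat\eta,\hat\eta',\dots,\hat\eta^{(d)})=0$. In particular, $\hat\eta$
diverges.
\end{theorem}

\begin{remark}
The proof gives a recursion for the coefficients. For the exponential
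distribution $e_1=1/2$ and $e_2=9/8$. For the put $e_1=1/2$ and $e_2=1/8$, in
agreement with \cite{CC}. The leading behaviour of $b$ in Case I was found in
\cite{CCCS1}.
\end{remark}

Theorem~\ref{expansion} is proved in Sections~\ref{S:eq} and \ref{S:real}.
Theorems~\ref{series}, \ref{main} and \ref{put} are proved in
Sections~\ref{S:complex}--\ref{S:trans}, and Theorem~\ref{value} in
Section~\ref{S:value}.

\section{The integral equations}\label{S:eq}

\subsection{An auxiliary result}
Let $p(t,x):=(2\pi t)^{-1/2}e^{-x^2/(2t)}$ and $\Psi:=1-\Phi$, and let $a$ be a
function on $(0,t_0]$. In Case I put $u_0:=p$ and $f:=-g'$, and take $t_0$ so
small that $f$ is positive and analytic on $(0,t_0]$. In Case II put
\[
u_0(t,x):=\Psi(x/\sqrt t),\qquad
h(s):=e^{\sigma a(s)+(r+\sigma^2/2)s},\qquad f:=\lambda h .
\]
Thus $f(s)=\lambda s^{\nu-1}h(s)$ in both cases. Define
\begin{equation}\label{u}
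u(t,x):=u_0(t,x)-\int_0^tp(t-s,x-a(s))f(s)\,ds .
\end{equation}
The equation $u(t,a(t))=0$ is a classical first-passage equation in Case I,
see \cite{P1}, and it is the smooth fit condition in Case II.

\begin{proposition}\label{verify}
Suppose that $a$ is continuous and increasing on $(0,t_0]$, and that
$a(t)\to0$ and $a(t)/\sqrt t\to\infty$ as $t\to0$. If $u(t,a(t))=0$ on
$(0,t_0]$, then $u(t,x)=0$ for $x\ge a(t)$, and $a=b$ on $(0,t_0)$.
\end{proposition}

\begin{proof}
The function $u$ is continuous and bounded on $[\ep,t_0]\times\R$ for each
$\ep>0$, and $u_t=\frac12u_{xx}$ where $x>a(t)$. For $t>\ep$ and $x\ge a(t)$,
the maximum principle gives
\begin{align*}
|u(t,x)|&\le\int_{a(\ep)}^\infty p(t-\ep,x-y)|u(\ep,y)|\,dy\\
&\le\frac1{\sqrt{t-\ep}}\Bigl(\int_{a(\ep)}^\infty u_0(\ep,y)\,dy
+\int_0^\ep f(s)\,ds\Bigr).
\end{align*}
Letting $\ep\to0$, we get $u(t,x)=0$.

In Case I, integration over $x>a(t)$ yields
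\[
\Psi\Bigl(\frac{a(t)}{\sqrt t}\Bigr)
=\int_0^t\Psi\Bigl(\frac{a(t)-a(s)}{\sqrt{t-s}}\Bigr)f(s)\,ds .
\]
By \cite[Theorem 9.2]{EJ}, if $g$ is continuous and $-g'$ is bounded away from
zero on compact subsets of $(0,t_0)$, then $b$ is the only continuous solution
of this equation on $(0,t_0)$ with a non-negative lower limit at $0$. Hence
$a=b$.

In Case II, define $B^a$ from $a$ as in \eqref{Bb}, and let
\[
V^a(t,S):=e^{-rt}\E(K-S_t)^++rK\int_0^te^{-r(t-s)}\P\bigl(S_{t-s}\le B^a(s)\bigr)\,ds .
\]
It is known that $V=V^b$ \cite{K,J,CJM}. By \cite{P2}, $B$ is the only
continuous decreasing function $B^a$ with $0<B^a<K$ on $(0,t_0)$ that satisfies
$V^a(t,B^a(t))=K-B^a(t)$. A direct differentiation gives
\begin{equation}\label{delta}
1+\partial_SV^a(t,S)=u(t,x)\qquad\text{for }S=Ke^{-\sigma x-(r+\sigma^2/2)t}.
\end{equation}
Thus $V^a(t,S)+S$ is constant for $0<S\le B^a(t)$, and letting $S\to0$ shows
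that the constant is $K$. Hence $B^a=B$.
\end{proof}

\subsection{A change of variables}
Write $t=e^{-z}$ and $a(t)=\sqrt{2tA(z)}$. In \eqref{u} substitute
\[
s=te^{-\theta},\qquad \theta=2\log\frac{1+\zeta}{1-\zeta},\qquad 0<\zeta<1,
\]
and abbreviate $A=A(z)$ and $\tilde A=A(z+\theta)$. Then
\[
\frac{(a(t)-a(s))^2}{2(t-s)}
=\frac{\bigl((1+\zeta)A^{1/2}-(1-\zeta)\tilde A^{1/2}\bigr)^2}{4\zeta}=A\zeta-Q,
\]
where
\begin{equation}\label{Q}
Q:=(1-\zeta)Y-\frac{(1-\zeta)^2Y^2}{4\zeta A},\qquad
Y:=A\bigl((\tilde A/A)^{1/2}-1\bigr).
\end{equation}
At $x=a(t)$, the integral in \eqref{u} equals
$\lambda t^{\nu-1/2}(2/A)^{1/2}I$, with
\begin{equation}\label{I}
I:=\frac1{\sqrt\pi}\int_0^1e^{-A\zeta+Q}\,q(\zeta)\,h(s)\,
\frac{A\,d\zeta}{(A\zeta)^{1/2}},\qquad
q(\zeta):=\frac{(1-\zeta)^{2\nu-1}}{(1+\zeta)^{2\nu}} .
\end{equation}
In Case I we have $u_0(t,a(t))=(2\pi t)^{-1/2}e^{-A}$, and we put $G:=1$. In
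Case II we have $u_0(t,a(t))=(4\pi A)^{-1/2}e^{-A}G$, where
\begin{equation}\label{G}
G:=A\int_0^\infty e^{-A\zeta}(1+\zeta)^{-1/2}\,d\zeta .
\end{equation}
In both cases, the equation $u(t,a(t))=0$ becomes
$A^\beta e^{-A}G=\mu t^\kappa I$. We write $A=w+\eta$. By \eqref{w}, the
equation then holds if
\begin{equation}\label{T}
\eta=T_0\eta,\qquad\text{where}\quad
T_0\eta:=\beta\log(1+\eta/w)+\log G-\log I .
\end{equation}

The value $\tilde w=w(z+\theta)$ is determined by
\begin{equation}\label{flow}
\tilde w-w-\beta\log(\tilde w/w)=\kappa\theta .
\end{equation}
By the implicit function theorem, $\tilde w/w$ is a holomorphic function of the
pair $(\theta/w,1/w)$ near $(0,0)$, and it equals $1+\kappa\theta/w$ when the
second argument is zero. Thus \eqref{flow} defines $\tilde w$ for all large
complex $w$ and $|\theta|\le c|w|$, and $|\tilde w-w|\le C|\theta|$.

Here and below, $C$ and $c$ are positive constants that may change from line to
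line, and powers and logarithms take their principal values. We shall often use
the following consequence of Cauchy's estimates.

\begin{lemma}\label{cauchy}
Let $F$ be a function on the unit ball of a complex normed space that is
holomorphic on complex lines, with $|F|\le m$. On the ball of radius $1/2$,
both $F$ and its derivative $DF$ are Lipschitz continuous with constant $Cm$.
\end{lemma}

\section{The boundary near the origin}\label{S:real}

In this section primes denote derivatives in $z$. Let
\[
\Pi:=\{z:\re z>z_0,\ |\im z|<\delta/2\},
\]
with $\delta=1$ in Case II. For large $z_0$, the function $w$ is holomorphic on
$\Pi$, with $w=\kappa z+O(\log|z|)$, $w'=\kappa/(1-\beta/w)$ and
$w''=O(|z|^{-2})$.

Let $z\in\Pi$, and suppose that $|\eta|\le1$ and $|\eta'|\le1$ on the half-line
$z+[0,\infty)$. Then $|Y|\le|\tilde A-A|\le C\theta$. Since
\begin{equation}\label{thetabound}
(1-\zeta)(\theta+\theta^2)\le C\zeta,\qquad 0<\zeta<1,
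\end{equation}
we have $|Q|\le C\zeta$. In both cases, $h(s)-1$ and its derivative in $z$ are
$O(e^{-c|z|})$, uniformly in $\zeta$. The part $\zeta>1/2$ of \eqref{I} is
exponentially small because $q$ is integrable, and on the remaining part
$e^Qq=1+O(\zeta)$. Hence $I=1+O(1/|z|)$. The same holds for $G$, and so
\begin{equation}\label{T0bound}
|T_0\eta(z)|\le C/|z| .
\end{equation}

\begin{proposition}\label{exist}
If $z_0$ is large, then \eqref{T} has a holomorphic solution $\eta$ on $\Pi$
which is real on the real axis, tends to zero at infinity, and satisfies
$|\eta'|\le(\re z)^{-3/2}$.
\end{proposition}

\begin{proof}
Consider the Banach space of holomorphic functions $y$ on $\Pi$ with norm
$\|y\|:=\sup(\re z)^{3/2}|y(z)|$. For $\|y\|\le1$, put
$\eta(z):=-\int_0^\infty y(z+\theta)\,d\theta$. We first compute $(T_0\eta)'$.
All error terms are uniform in $y$.

With $\omega:=(\tilde A/A)^{1/2}$, both $\omega$ and $1/\omega$ are
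$1+O(\theta/|z|)$, and
\[
Y'=\frac{\tilde A'-A'}{2\omega}+\frac{A'(\omega-1)^2}{2\omega}
=\frac{y(z+\theta)-y(z)}2+O\Bigl(\frac{\theta+\theta^2}{|z|^2}\Bigr).
\]
By \eqref{Q} and \eqref{thetabound},
\begin{equation}\label{Qprime}
Q'=\frac{y(z+\theta)-y(z)}2+O\bigl(\zeta|z|^{-3/2}+|z|^{-2}\bigr).
\end{equation}
Differentiation of the factor $A^{1/2}e^{-A\zeta}$ in \eqref{I} contributes
$O(|z|^{-2})$ to $I'$. Indeed, $e^Qq=1+O(\zeta)$ for $\zeta\le1/2$, and
\[
\int_0^\infty\Bigl(\frac1{2A}-\zeta\Bigr)e^{-A\zeta}\zeta^{-1/2}\,d\zeta=0 .
\]
The derivatives of $\log G$ and $\log(1+\eta/w)$ are also $O(|z|^{-2})$. Let
\[
\rho_z(\theta):=\Bigl(\frac{\kappa z}{4\pi\theta}\Bigr)^{1/2}e^{-\kappa z\theta/4},
\qquad My(z):=\int_0^\infty y(z+\theta)\rho_z(\theta)\,d\theta .
\]
When \eqref{I} is written as an integral in $\theta$, its integrand differs
from $\rho_z$ by $o(1)$ in $L^1$ as $z\to\infty$. This follows by dominated
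convergence after scaling $\theta$ by $|z|$, since $A/z\to\kappa$ and
$\theta\sim4\zeta$ as $\zeta\to0$. Together with \eqref{Qprime}, this gives
\[
(T_0\eta)'=Uy+R(y),\qquad U:=\tfrac12(1-M),
\]
where $\sup_{\|y\|\le1}\|R(y)\|\to0$ as $z_0\to\infty$.

Next we invert $1-U$. In $L^1$, the kernel $\rho_z$ is within $o(1)$ of the
gamma density with shape $1/2$ and rate $\kappa\re z/4$, and so is
$\rho_{z+\theta}$ for $0\le\theta\le1$. Hence $\|M\|\le1+o(1)$, and the kernel
of $M^2$ is within $o(1)$ of the exponential density with the same rate.
Therefore
\[
4\|U^2\|=\|1-2M+M^2\|\le1+\int_0^\infty\bigl|1-2(\pi x)^{-1/2}\bigr|e^{-x}\,dx+o(1)
\]
as $z_0\to\infty$. The integral is strictly less than $1+2$. Thus $\|U^2\|$ is
at most a constant less than $1$, and $(1-U)^{-1}=(1+U)(1-U^2)^{-1}$ is bounded
uniformly for large $z_0$.

By Lemma~\ref{cauchy}, the map $y\mapsto(1-U)^{-1}R(y)$ is a contraction of the
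ball $\|y\|\le1/2$ when $z_0$ is large. It preserves the functions that are
real on the real axis. Its fixed point satisfies $\eta'=(T_0\eta)'$. Since
$\eta$ and $T_0\eta$ both tend to zero, they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{expansion}]
Let $\eta$ be as in Proposition~\ref{exist}. The function $a(t)=\sqrt{2tA}$ is
real-analytic, and it is increasing for small $t$ because $d(tA)/dt=A-A'>0$. By
Proposition~\ref{verify}, $a=b$ near the origin. Thus $b^2/(2t)-w=\eta$.

Suppose that $\chi$ is a polynomial in $1/w$ without constant term, and take
$A=w+\chi$. Then $Y$ is holomorphic in $(\zeta,1/w)$ near $(0,0)$ and vanishes
at $\zeta=0$. Hence $e^Qq=\sum_{j\ge0}q_j(1/w)\zeta^j$ near $(0,0)$, with $q_j$
holomorphic and $q_0=1$. Watson's lemma gives
\begin{equation}\label{watson}
I\sim\sum_{j\ge0}\frac{\Gamma(j+1/2)}{\sqrt\pi}\,q_j(1/w)A^{-j},
\end{equation}
and a similar expansion of $G$. So $T_0\chi$ has an asymptotic expansion in
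powers of $1/w$ without constant term.

Put $\eta^{[0]}:=0$, and let $\eta^{[k+1]}$ be the expansion of $T_0\eta^{[k]}$
up to and including the term $w^{-k-1}$. We claim that
\begin{equation}\label{realexp}
\eta-\eta^{[k]}=O(|z|^{-k-1})
\end{equation}
in every narrower half-strip. For $k=0$ this is \eqref{T0bound}. If it holds
for $k$, then by Cauchy's estimates it also holds for the derivative. By
\eqref{T0bound} and Lemma~\ref{cauchy},
$T_0\eta-T_0\eta^{[k]}=O(|z|^{-k-2})$, which gives the claim for $k+1$.

It follows that the $\eta^{[k]}$ are the partial sums of a series $\hat\eta$,
and that $\eta\sim\hat\eta$. Since \eqref{realexp} holds in a half-strip, the
expansion may be differentiated.
\end{proof}

\section{The complex problems}\label{S:complex}

From now on $w$ is the independent variable, primes denote derivatives in $w$,
and $\tilde A=\tilde w+\eta(\tilde w)$ with $\tilde w$ given by \eqref{flow}.
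We write $D(w,L)$ for the disc with centre $w$ and radius $L$. The functions
$\theta$ and $q$ are holomorphic in the $\zeta$-plane slit along $(-\infty,-1]$
and $[1,\infty)$. For a large $R_0$, let
\[
\Sigma^\pm:=\{w\in\C:|w|>R_0,\ |\arg(\pm iw)|<2\pi/3\}.
\]
These two sets cover a neighbourhood of infinity, and they overlap around the
positive and negative real axes.

For $w\in\Sigma^\pm$, choose $\varphi\in[\pi/6,5\pi/6]$ with
$\re(we^{\pm i\varphi})>|w|/3$. Define $I_\pm$ by \eqref{I}, with $h$ replaced
by $1$ and the integral taken over the whole ray $\arg\zeta=\pm\varphi$. Define
$G_\pm$ by integrating over the same ray in \eqref{G}, with $G_\pm=1$ in
Case I, and put
\[
T_\pm\eta:=\beta\log(1+\eta/w)+\log G_\pm-\log I_\pm .
\]

On these rays $|\theta|\le C\min(|\zeta|,1)$ and $|q-1|\le C|\zeta|$. Fix
$L\ge2$ such that $|\tilde w-w|\le L-1$ on all of them. If $\eta$ is
holomorphic with $|\eta|\le1$ on $D(w,L)$, then $|Y|\le C\min(|\zeta|,1)$ and
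$|Q|\le C|\zeta|$, so
\[
|e^Qq-1|\le C|\zeta|e^{C|\zeta|}.
\]
For large $R_0$ the integrals therefore converge, and by Cauchy's theorem they
do not depend on $\varphi$. Moreover, $|T_\pm\eta(w)|\le C/|w|$. By
Lemma~\ref{cauchy},
\begin{equation}\label{lip}
|T_\pm\eta(w)-T_\pm\chi(w)|\le\frac C{|w|}\sup_{D(w,L)}|\eta-\chi|
\end{equation}
when $|\eta|,|\chi|\le1/2$ on $D(w,L)$, and the same estimate holds for the
derivative $DT_\pm$. If $\chi$ is a polynomial in $1/w$ without constant term,
then \eqref{watson} holds for $I_\pm$, uniformly in $\Sigma^\pm$, and similarly
for $G_\pm$. Thus $T_\pm\chi$ has the same expansion as $T_0\chi$.

Each application of $T_\pm$ shrinks the domain, so we work with iterates
instead of fixed points. For an open set $\Omega$, let $\Omega_n$ be the set of
points at distance more than $nL$ from its complement. Put
\[
\eta_0^\pm:=0,\qquad \eta_{n+1}^\pm:=T_\pm\eta_n^\pm .
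\]

\begin{lemma}\label{iterates}
If $R_0$ is large, then $\eta_n^\pm$ is holomorphic with $|\eta_n^\pm|\le1/2$ on
$\Sigma_n^\pm$. Moreover,
\begin{equation}\label{step}
|\eta_{n+1}^\pm(w)-\eta_n^\pm(w)|\le(C/|w|)^{n+1}
\qquad\text{if $w\in\Sigma_{n+1}^\pm$ and $nL\le|w|/2$},
\end{equation}
and for each $k$,
\begin{equation}\label{compexp}
\eta_n^\pm-\eta^{[k]}=O(|w|^{-k-1})\qquad
\text{on $\Sigma_n^\pm$, uniformly in $n\ge k$}.
\end{equation}
\end{lemma}

\begin{proof}
By induction, $|\eta_n^\pm|\le C/|w|\le1/2$ on $\Sigma_n^\pm$. Applying
\eqref{lip} $n$ times gives \eqref{step}. The estimate \eqref{compexp} holds
for $k=0$. If it holds for $k$, then \eqref{lip} shows that for $n\ge k$,
\[
\eta_{n+1}^\pm=T_\pm\eta^{[k]}+O(|w|^{-k-2})=\eta^{[k+1]}+O(|w|^{-k-2}).\qedhere
\]
\end{proof}

\section{The difference between the two solutions}\label{S:diff}

Let $\Omega:=\{w:|\arg w|<1/10,\ |w|>R_1\}$, where $R_1\ge2R_0$ is large. If
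$w$ or $-w$ belongs to $\Omega_n$, then $nL<|w|/10$, and it follows that
\begin{equation}\label{room}
D(w,|w|/4)\subseteq\Sigma_n^+\cap\Sigma_n^- .
\end{equation}
Put $\alpha:=1/2-2\nu$, and $\ell:=\log(2w)$ on $\Omega$. We consider formal
series
\begin{equation}\label{form}
e^{-w}w^\alpha\sum_{j\ge0}\pi_j(\ell)w^{-j},
\end{equation}
where the $\pi_j$ are polynomials. We say that such a series has
{\em unbounded degree} if $\sup_j\deg\pi_j=\infty$. Define
$m(w):=|e^{-w}w^\alpha|$ on $\Omega$, and $m(w):=e^{-|w|/4}$ on $-\Omega$.

\begin{lemma}\label{jump}
\leavevmode
\begin{itemize}
\item[(i)] If $w\in\Omega\cup(-\Omega)$ and $\eta$ is holomorphic with
$|\eta|\le1$ on $D(w,|w|/4)$, then $|T_+\eta(w)-T_-\eta(w)|\le Cm(w)$.
\item[(ii)] If $\eta$ is a polynomial in $1/w$ without constant term, then
$T_+\eta-T_-\eta$ has an asymptotic expansion \eqref{form} in $\Omega$. For
$j\ge1$, the degree of $\pi_j$ is $j-1$ if $2\nu$ is an integer, and $j$
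otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
For $w\in-\Omega$, use the rays $\arg\zeta=\pm5\pi/6$. In the sector between
them that contains the negative axis, $\re(A\zeta)\ge\frac34|w||\zeta|$, and
the integrands are holomorphic there for $0<|\zeta|<1$. Hence $I_+-I_-$ and
$G_+-G_-$ are integrals over a contour on which $|\zeta|\ge1/2$, and (i)
follows for such $w$.

For $w\in\Omega$, use the rays $\arg\zeta=\pm\pi/6$. Then $G_+=G_-$, and
$I_+-I_-$ is an integral around the slit $[1,\infty)$. Let $\mathcal C$ be the
Hankel contour consisting of the half-lines
$\{\arg\xi=\pm5\pi/6,\ |\xi|\ge1\}$ and the arc of the unit circle that joins
them through $\xi=1$, oriented upwards. We deform the path of integration to
\[
\zeta=1-\xi/w,\qquad \xi\in\mathcal C .
\]
This is allowed. In the region swept out we have $|\theta|\le C\log|w|$, so
$\tilde w$ stays in $D(w,|w|/8)$, and $|Q|\le C|\zeta|$ for large $|\zeta|$. Up
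to sign, $I_+-I_-$ is thus equal to
\begin{equation}\label{hankel}
\frac{A^{1/2}e^{-A}}{\sqrt\pi\,w^{2\nu}}\int_{\mathcal C}e^{\xi A/w+Q}\,\xi^{2\nu-1}
\Bigl(2-\frac\xi w\Bigr)^{-2\nu}\Bigl(1-\frac\xi w\Bigr)^{-1/2}d\xi .
\end{equation}
On $\mathcal C$ we have $|Q|\le C|\xi||w|^{-1}\log|w|$, so the integrand is
$O(e^{-c|\xi|})$ and $I_+-I_-=O(m(w))$. Since
\begin{equation}\label{logdiff}
T_+\eta-T_-\eta=-(I_+-I_-)/I_-+O(m(w)^2),
\end{equation}
this proves (i).

Now let $\eta$ be as in (ii), and put $x:=(\ell-\log\xi)/w$. On the new path,
\[
\frac\theta w=2x+\frac2w\log\Bigl(1-\frac\xi{2w}\Bigr).
\]
By \eqref{Q}, the exponent in \eqref{hankel} is $\xi H$, where
\[
H=\frac Aw\Bigl(\frac{\tilde A}A\Bigr)^{1/2}
-\frac\xi w\cdot\frac{(Y/w)^2}{4(1-\xi/w)(A/w)} .
\]
By the remarks after \eqref{flow}, $H$ is a holomorphic function of the three
variables $(x,1/w,\xi/w)$ near the origin, and
\[
H(x,0,0)=(1+2\kappa x)^{1/2}.
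\]
The part $|\xi|>\log^2|w|$ of the integral is smaller than every power of
$1/|w|$. On the remaining part, we expand $e^{\xi(H-1)}$ and the last two
factors in \eqref{hankel} by Taylor's formula. The factor
$(A/w)^{1/2}e^{w-A}/I_-$ has an expansion in powers of $1/w$ with constant
term $1$. By \eqref{logdiff}, $T_+\eta-T_-\eta$ is therefore asymptotic to a
non-zero constant times
\begin{equation}\label{double}
e^{-w}w^\alpha\sum_{i,k\ge0}w^{-i-k}\,\frac1{2\pi \mathrm i}\int_{\mathcal C}
e^\xi\xi^{2\nu-1}H_{ik}(\xi)(\ell-\log\xi)^i\,d\xi ,
\end{equation}
where the $H_{ik}$ are polynomials and
\[
\sum_{i\ge0}H_{i0}(\xi)x^i=\exp\bigl(\xi(1+2\kappa x)^{1/2}-\xi\bigr).
\]
This is an expansion of the form \eqref{form} with $\deg\pi_j\le j$.

To find the exact degrees, use Hankel's formula
\[
\frac1{2\pi \mathrm i}\int_{\mathcal C}e^{\xi(1+2\kappa x)^{1/2}}\xi^{2\nu-1+\ep}\,d\xi
=\frac{(1+2\kappa x)^{-\nu-\ep/2}}{\Gamma(1-2\nu-\ep)},
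\]
in which $x$ is a small independent variable. Comparing coefficients of $x^j$
gives
\[
J_j(\ep):=\frac1{2\pi \mathrm i}\int_{\mathcal C}e^\xi\xi^{2\nu-1+\ep}H_{j0}(\xi)\,d\xi
=\binom{-\nu-\ep/2}{j}\frac{(2\kappa)^j}{\Gamma(1-2\nu-\ep)} .
\]
The binomial coefficient does not vanish at $\ep=0$, since $\nu>0$. If $2\nu$
is not an integer, then the coefficient of $\ell^jw^{-j}$ in the sum in
\eqref{double} is $J_j(0)\ne0$.

If $2\nu$ is an integer, then $e^\xi\xi^{2\nu-1}H_{ik}(\xi)$ is entire and its
integral over $\mathcal C$ is zero. The term $(i,k)$ in \eqref{double} then has
degree at most $i-1$ in $\ell$. Hence $\deg\pi_j\le j-1$, and only the term
$(j,0)$ contributes to the coefficient of $\ell^{j-1}w^{-j}$. This coefficient
is $-jJ_j'(0)$, which is non-zero because the zeros of $1/\Gamma$ are simple.
\end{proof}

\begin{proposition}\label{difference}
Let $\Delta_n:=\eta_n^+-\eta_n^-$. Then $|\Delta_n|\le Cm$ on $\Omega_n$ and on
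$-\Omega_n$, with $C$ independent of $n$. Moreover, there is a series
$\hat\Delta$ of the form \eqref{form}, of unbounded degree, such that for each
$k$,
\begin{equation}\label{Dexp}
\Delta_n-\Delta^{[k]}=O\bigl(m(w)|w|^{-k+1/2}\bigr)\qquad
\text{on $\Omega_n$, uniformly in $n\ge2k$}.
\end{equation}
Here $\Delta^{[k]}$ is the sum of the terms of $\hat\Delta$ with $j<k$.
\end{proposition}

\begin{proof}
We have $\Delta_0=0$ and
\begin{equation}\label{rec}
\Delta_{n+1}=(T_+\eta_n^+-T_+\eta_n^-)+(T_+\eta_n^--T_-\eta_n^-).
\end{equation}
By \eqref{lip}, \eqref{room} and Lemma~\ref{jump}(i),
\[
|\Delta_{n+1}(w)|\le\frac C{|w|}\sup_{D(w,L)}|\Delta_n|+Cm(w)
\]
on $\pm\Omega_{n+1}$. The function $m$ varies by a bounded factor on $D(w,L)$.
If $R_1$ is large, the first assertion follows by induction.

We next define formal versions of the two terms in \eqref{rec}. By
Lemmas~\ref{jump}(i) and \ref{cauchy}, changing $\eta$ by $O(|w|^{-k-1})$
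changes $T_+\eta-T_-\eta$ by $O(m(w)|w|^{-k-1})$. So each coefficient in the
expansion of $T_+\eta^{[k]}-T_-\eta^{[k]}$ is independent of $k$ for large $k$.
The limiting series $\hat E$ has unbounded degree by Lemma~\ref{jump}(ii).

For the first term, consider a monomial $\chi(w)=e^{-w}w^{\alpha-j}\ell^i$.
Then $\chi(\tilde w)$ is $e^{-w}w^{\alpha-j}$ times a polynomial in $\ell$ of
degree at most $i$. The coefficients of this polynomial are holomorphic in
$(\zeta,1/w)$ near $(0,0)$, and bounded on the rays. The derivatives of $Q$
with respect to $A$ and $\tilde A$, evaluated at $\eta^{[k]}$, are also
holomorphic near $(0,0)$, since $Y$ vanishes at $\zeta=0$. Differentiating
under the integral sign and using Watson's lemma, we see that
$DT_+(\eta^{[k]})\chi$ has an expansion \eqref{form} in which all degrees are
at most $i$. By \eqref{lip}, it contains only terms with index greater than
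$j$. By the corresponding estimate for $DT_+$, each coefficient is independent
of $k$ for large $k$. Call the limiting series $\Lambda\chi$.

Extended termwise, $\Lambda$ is a linear operator on the series \eqref{form}.
It lowers the power of $w$ by at least one, and it does not raise the degree in
$\ell$. Put
\[
\hat\Delta:=\sum_{i\ge0}\Lambda^i\hat E,\qquad\text{so that}\qquad
\hat\Delta=\Lambda\hat\Delta+\hat E .
\]
If $\hat\Delta$ had bounded degree, then so would
$\hat E=\hat\Delta-\Lambda\hat\Delta$. Hence $\hat\Delta$ has unbounded degree.

It remains to prove \eqref{Dexp}, which we already know for $k=0$. Assume it
for $k$, and let $n\ge2k+1$. By \eqref{compexp}, the segment between
$\eta_n^-$ and $\eta_n^+$ lies within $O(|w|^{-k-2})$ of $\eta^{[k+1]}$. Hence
\eqref{rec} gives
\[
\Delta_{n+1}=DT_+(\eta^{[k+1]})\Delta^{[k]}
+\bigl(T_+\eta^{[k+1]}-T_-\eta^{[k+1]}\bigr)+O\bigl(m(w)|w|^{-k-1/2}\bigr).
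\]
Up to the same error, the right-hand side is the sum of the terms of
$\Lambda\hat\Delta+\hat E$ with $j\le k$, which is $\Delta^{[k+1]}$.
\end{proof}

\section{Differential transcendence}\label{S:trans}

We call a quantity {\em negligible} if it is $O(e^{-J|w|})$ for every $J>0$.
Let
\[
N(w):=|w|/\sqrt{\log|w|} .
\]
Then $N(w)=o(|w|)$, while $(C/|w|)^{N(w)}$ is negligible. So about $N(w)$
iterations are available at $w$, and by \eqref{step} they give a negligible
error. The next lemma shows that an equation for $\hat\eta$ passes to the
iterates with the same precision.

\begin{lemma}\label{quasi}
Suppose that $P(\hat\eta,\dots,\hat\eta^{(d)})=0$, where $P$ is a polynomial
with coefficients meromorphic at infinity. Let
$F_n^\pm:=P\bigl(\eta_n^\pm,\dots,(\eta_n^\pm)^{(d)}\bigr)$. Then $F_n^\pm(w)$
is negligible as $w\to+\infty$ along the real axis with $|n-N(w)|<1$.
\end{lemma}

\begin{proof}
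Let $\psi$ be a smooth function supported in $(-1,1)$ with
$\sum_{n\in\mathbb Z}\psi(y-n)=1$. For large $|w|$ in the sector
$\Xi^\pm:=\{|\arg(\pm iw)|<\pi/2+1/20\}$, put
\[
F^\pm(w):=\sum_n\psi(N(w)-n)F_n^\pm(w).
\]
For the indices $n$ that occur, $D(w,1)\subseteq\Sigma_{n+1}^\pm$. If
$w\in\Xi^+\cap\Xi^-$, then $D(w,1)$ also lies in $\Omega_n$ or $-\Omega_n$.
Lemma~\ref{iterates}, Proposition~\ref{difference} and Cauchy's estimates
therefore give the following.
\begin{itemize}
\item[(a)] $F^\pm=O(|w|^{-k})$ for every $k$.
\item[(b)] $F^\pm-F_n^\pm$ is negligible for $|n-N(w)|<1$, and $\dbar F^\pm$ is
negligible.
\item[(c)] $F^+-F^-=O(e^{-c|w|})$ on $\Xi^+\cap\Xi^-$.
\end{itemize}
For the second part of (b), note that the $F_n^\pm$ are holomorphic and that
the functions $\dbar[\psi(N(w)-n)]$ are bounded and have sum zero.

\smallskip\noindent
\emph{Claim 1:} $F^\pm=O(e^{-c_1|w|})$ on $\Xi^\pm$ for some $c_1>0$.

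Join $F^+$ and $F^-$ by a partition of unity in $\arg w$, and cut off in a
large disc. This gives a smooth function $F$ on $\C$ that satisfies (a), with
$|\dbar F|\le Ce^{-c|w|}$ and $F-F^\pm=O(e^{-c|w|})$ on $\Xi^\pm$. For each
integer $k\ge1$, the function $w^kF$ vanishes at infinity. The Cauchy--Pompeiu
formula gives
\[
|w^kF(w)|\le\frac1\pi\int_\C\frac{|\xi|^k|\dbar F(\xi)|}{|\xi-w|}\,d^2\xi
\le C\sup_{y>0}y^ke^{-cy/2}=C\Bigl(\frac{2k}{ce}\Bigr)^k,
\]
with $C$ independent of $k$. Taking $k=\lfloor c|w|/2\rfloor$ proves the claim.

\smallskip\noindent
\emph{Claim 2:} $F^\pm$ is negligible on the positive real axis.

We treat $F^+$, the other case being symmetric. Let
$\omega:=e^{i(\pi/2-1/40)}$. The half-plane $\re(\omega w)>0$ lies in $\Xi^+$
and contains the positive axis. Given $J>0$, choose
$0<\ep<\min(c_1/J,\re\omega)$, and let
\[
\Theta:=\{w:\re(\omega w)>\ep|w|,\ |w|>R_2\}
\]
with $R_2$ large. By Claim 1, the function $Z:=e^{J\omega w}F^+$ is bounded on
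$\partial\Theta$ and is $O(e^{J|w|})$ in $\Theta$. By (b), $\dbar Z$ is bounded
and integrable on $\Theta$, so its Cauchy transform $Z_1$ over $\Theta$ is
bounded and continuous. Now $Z-Z_1$ is holomorphic and of exponential type in
$\Theta$, and bounded on $\partial\Theta$. The opening of $\Theta$ is less than
$\pi$, so $Z-Z_1$ is bounded by the Phragm\'en--Lindel\"of theorem. Hence
$F^+(w)=O(e^{-Jw\re\omega})$ for $w>0$. Since $J$ is arbitrary, the claim
follows.

\smallskip
Claim 2 and (b) prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{series}]
Suppose that there is such a polynomial $P(X_0,\dots,X_d)$, and choose one of
least total degree. It is not constant, so some partial derivative
$\partial P/\partial X_i$ is a non-zero polynomial. By minimality, this
derivative does not vanish at $(\hat\eta,\dots,\hat\eta^{(d)})$. Hence
\[
\mathcal L:=\sum_{i=0}^d\frac{\partial P}{\partial X_i}
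\bigl(\hat\eta,\dots,\hat\eta^{(d)}\bigr)\frac{d^i}{dw^i}
\]
is a non-zero operator, whose coefficients are formal Laurent series in $1/w$.

Let $w\to+\infty$ with $|n-N(w)|<1$. By Taylor's formula and
Proposition~\ref{difference},
\[
F_n^+-F_n^-=\sum_{i=0}^d\frac{\partial P}{\partial X_i}
\bigl(\eta_n^-,\dots,(\eta_n^-)^{(d)}\bigr)\Delta_n^{(i)}+O(w^Ce^{-2w}).
\]
By \eqref{compexp}, \eqref{Dexp} and Cauchy's estimates, the right-hand side
has the asymptotic expansion $\mathcal L\hat\Delta$. The left-hand side is
negligible by Lemma~\ref{quasi}. Thus $\mathcal L\hat\Delta=0$.

Let $\partial_\ell$ act on \eqref{form} by differentiating the polynomials
$\pi_j$. It commutes with $d/dw$ and with multiplication by series in $1/w$, so
\[
\mathcal L\,\partial_\ell^k\hat\Delta=0\qquad\text{for all }k\ge0 .
\]
Since $\hat\Delta$ has unbounded degree, none of the series
$\partial_\ell^k\hat\Delta$ is zero. Let $j_k$ be the index of the first
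non-zero term of $\partial_\ell^k\hat\Delta$. Each $\pi_j$ is a polynomial, so
$j_k\to\infty$.

On the other hand, we can write
\[
e^w\mathcal Le^{-w}=\sum_{i\ge i_0}w^{-i}P_i\Bigl(w\frac d{dw}\Bigr),
\]
where the $P_i$ are polynomials with constant coefficients and $P_{i_0}\ne0$.
For a number $s$ and a polynomial $\pi$,
\[
P_{i_0}\Bigl(w\frac d{dw}\Bigr)\bigl(w^s\pi(\ell)\bigr)
=w^sP_{i_0}(s+\partial_\ell)\pi(\ell).
\]
If $\pi\ne0$, this can vanish only if $P_{i_0}(s)=0$. The leading term of the
equation $\mathcal L\,\partial_\ell^k\hat\Delta=0$ therefore gives
$P_{i_0}(\alpha-j_k)=0$ for every $k$. So $P_{i_0}$ has infinitely many zeros,
which is a contradiction.

If $\hat\eta$ converged, then $P=X_0-\hat\eta$ would be a polynomial of the
kind just excluded.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and \ref{put}]
By Theorem~\ref{expansion}, $b$ is real-analytic on $(0,t_0)$. In Case II,
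\eqref{Bb} shows that $B$ is too, and that $B$ is differentially algebraic if
and only if $b$ is.

Suppose that $b$ is differentially algebraic on a subinterval. By analyticity
it is so on all of $(0,t_0)$. By \eqref{w}, $t$ is an elementary function of
$w$. Hence $\eta=b(t)^2/(2t)-w$ is a differentially algebraic function of $w$,
and $P(\eta,\eta',\dots,\eta^{(d)})=0$ for some non-zero polynomial $P$ with
constant coefficients. By Theorem~\ref{expansion}, the series $\hat\eta$
satisfies the same equation. This contradicts Theorem~\ref{series}.
\end{proof}

\section{The value functions}\label{S:value}

\begin{proof}[Proof of Theorem~\ref{value}]
Let $u$ be given by \eqref{u} with $a=b$. In Case I we have $v_x=u$, by the
strong Markov property at $\tau$. In Case II we have $1+V_S=u$, by
\eqref{delta}. So it suffices to show that $u$ is not differentially algebraic
on $\{0<t<\ep,\ x<b(t)\}$. Suppose that it is.

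Fix $t_1\in(0,\ep)$. The functions $b$ and $f$ are analytic near $t_1$. By the
Cauchy--Kovalevskaya theorem, the equation $\bar u_t=\frac12\bar u_{xx}$ has an
analytic solution near $(t_1,b(t_1))$ with
\[
\bar u(t,b(t))=0,\qquad \bar u_x(t,b(t))=-2f(t)\ne0 .
\]
The operator $\partial_t-\frac12\partial_x^2$ maps both $u$ and
$\bar u\mathbf 1_{\{x<b(t)\}}$ to the distribution $-f(t)\delta_{b(t)}(x)$.
Their difference solves the heat equation, so it is analytic in $x$. It
vanishes for $x>b(t)$ by Proposition~\ref{verify}. Hence $u=\bar u$ for
$x<b(t)$ near $(t_1,b(t_1))$, and $\bar u$ is differentially algebraic.

Let $\mathcal F$ be the field generated by the restrictions of $\bar u$ and its
partial derivatives to the curve $x=b(t)$. Polynomial relations are preserved
by restriction, so $\mathcal F$ has finite transcendence degree. It contains
$b'=-\bar u_t/\bar u_x$, and by the chain rule it is then closed under $d/dt$.
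Thus all derivatives of $b$ lie in $\mathcal F$, and $b$ is differentially
algebraic near $t_1$. This contradicts Theorem~\ref{main} in Case I and
Theorem~\ref{put} in Case II.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} S. V. Anulova,
On Markov stopping times with a given distribution for a Wiener process.
\emph{Theory Probab. Appl.} 25 (1981), 362--366.

\bibitem{BBRS} G. Barles, J. Burdeau, M. Romano and N. Samsoen,
Critical stock price near expiration.
\emph{Math. Finance} 5 (1995), 77--95.

\bibitem{CJM} P. Carr, R. Jarrow and R. Myneni,
Alternative characterizations of American put options.
\emph{Math. Finance} 2 (1992), 87--106.

\bibitem{CC} X. Chen and J. Chadam,
A mathematical analysis of the optimal exercise boundary for American put options.
\emph{SIAM J. Math. Anal.} 38 (2007), 1613--1641.

\bibitem{CCS} X. Chen, J. Chadam and D. Saunders,
Higher-order regularity of the free boundary in the inverse first-passage problem.
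arXiv:2112.10918.

\bibitem{CCCS2} X. Chen, L. Cheng, J. Chadam and D. Saunders,
Existence and uniqueness of solutions to the inverse boundary crossing problem for diffusions.
\emph{Ann. Appl. Probab.} 21 (2011), 1663--1693.

\bibitem{CCCS1} L. Cheng, X. Chen, J. Chadam and D. Saunders,
Analysis of an inverse first passage problem from risk management.
\emph{SIAM J. Math. Anal.} 38 (2006), 845--873.

\bibitem{E} J. \'Ecalle,
\emph{Les fonctions r\'esurgentes}, I--III.
Publ. Math. d'Orsay, 1981--1985.

\bibitem{EJ} E. Ekstr\"om and S. Janson,
The inverse first-passage problem and optimal stopping.
\emph{Ann. Appl. Probab.} 26 (2016), 3154--3177.
Theorem numbers refer to arXiv:1508.07827.

\bibitem{EKK} J. D. Evans, R. Kuske and J. B. Keller,
American options on assets with dividends near expiry.
\emph{Math. Finance} 12 (2002), 219--237.

\bibitem{H} O. H\"older,
Ueber die Eigenschaft der Gammafunction keiner algebraischen Differentialgleichung zu gen\"ugen.
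\emph{Math. Ann.} 28 (1887), 1--13.

\bibitem{J} S. D. Jacka,
Optimal stopping and the American put.
\emph{Math. Finance} 1 (1991), 1--14.

\bibitem{K} I. J. Kim,
The analytic valuation of American options.
\emph{Rev. Financ. Stud.} 3 (1990), 547--572.

\bibitem{L} H. R. Lerche,
\emph{Boundary Crossing of Brownian Motion}.
Lecture Notes in Statistics 40, Springer, 1986.

\bibitem{LR} M. Loday-Richaud,
\emph{Divergent Series, Summability and Resurgence II}.
Lecture Notes in Mathematics 2154, Springer, 2016.

\bibitem{MR} B. Malgrange and J.-P. Ramis,
Fonctions multisommables.
\emph{Ann. Inst. Fourier} 42 (1992), 353--368.

\bibitem{M} H. P. McKean,
A free boundary problem for the heat equation arising from a problem in mathematical economics.
\emph{Industrial Management Review} 6 (1965), 32--39.

\bibitem{O} A. Ostrowski,
\"Uber Dirichletsche Reihen und algebraische Differentialgleichungen.
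\emph{Math. Z.} 8 (1920), 241--298.

\bibitem{P1} G. Peskir,
On integral equations arising in the first-passage problem for Brownian motion.
\emph{J. Integral Equations Appl.} 14 (2002), 397--423.

\bibitem{P2} G. Peskir,
On the American option problem.
\emph{Math. Finance} 15 (2005), 169--181.

\bibitem{R} L. A. Rubel,
A survey of transcendentally transcendental functions.
\emph{Amer. Math. Monthly} 96 (1989), 777--788.

\bibitem{ZS} C. Zucca and L. Sacerdote,
On the inverse first-passage-time problem for a Wiener process.
\emph{Ann. Appl. Probab.} 19 (2009), 1319--1346.

\end{thebibliography}

\end{document}
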